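\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the surface admittance formula\\
in the time domain enclosure method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An electromagnetic wave is emitted from a small ball, is scattered by an obstacle with the Leontovich
boundary condition, and is recorded on the same ball for a finite time. Ikehata computed the leading term of
the associated indicator function, which involves the surface admittance and the curvatures at the points
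of the obstacle nearest to the ball. His proof uses a reflection of Maxwell fields across a curved surface.
A short, self-contained proof is given here. It compares the scattered field with its own boundary
data, continued along the normal lines by an exponential factor, and needs only Green's formula
and the Laplace method. The surface may be $C^2$ instead of $C^4$, and the admittance may cross
that of free space.

\medskip\noindent
AMS: 35R30, 35L50, 35Q61, 78A46, 78M35

\noindent
KEY WORDS: enclosure method, inverse obstacle scattering, Maxwell system, Leontovich boundary condition,
surface admittance, boundary layer
\end{abstract}

\section{Introduction and statement of the results}

The time domain enclosure method for the Maxwell system was developed by Ikehata in \cite{I1,I2,I3}.
The main result of \cite{I3} is a formula that links a single wave, observed for a finite time, to the
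surface admittance of an obstacle. The purpose of this paper is to prove that formula in a simpler way.

We begin with the setting of \cite{I3}. The obstacle $D\subset\R^3$ is a nonempty bounded open set with
$C^2$ boundary and connected exterior $\Omega=\R^3\setminus\overline D$. The unit normal $\nu$ on
$\partial D$ points into $\Omega$, and $X_\tg=\nu\times(X\times\nu)$ is the tangential part of a vector $X$.
The permittivity $\epsilon$ and the permeability $\mu$ are positive constants, and
$\lambda_0=\sqrt{\epsilon/\mu}$. The surface admittance is a positive function $\lambda\in C^1(\partial D)$.
Let $B$ be the open ball with center $p$ and radius $\eta$, with $\overline B\subset\Omega$.
Fix $0<T<\infty$, a unit vector $a$, and $f\in C^1[0,T]$ with $f(0)=0$. The source is
$J(x,t)=f(t)\chi_B(x)a$. All functions are real valued.

The two standing assumptions of \cite{I3} are the following.

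\begin{assumption}
The fields $E$ and $H$ belong to $C^1([0,T];L^2(\Omega)^3)$. For each $t\in[0,T]$ their curls belong to
$L^2(\Omega)^3$, and
\begin{equation}\label{maxwell}
\begin{cases}
\epsilon\,\partial_tE-\nabla\times H=J,\quad \mu\,\partial_tH+\nabla\times E=0&\text{in }\Omega,\\
\nu\times H-\lambda E_\tg=0&\text{on }\partial D,
\end{cases}
\end{equation}
the second line being understood in the sense of traces in $H^{-1/2}(\partial D)^3$. Moreover $E(0)=H(0)=0$.
\end{assumption}

For $\tau>0$ put
\[
W_e=\int_0^Te^{-\tau t}E\,dt,\qquad W_m=\int_0^Te^{-\tau t}H\,dt,\qquad
\tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt .
\]

\begin{assumption}
There is a neighbourhood $N$ of $\partial D$ such that $W_e$ and $W_m$ belong to $H^1(N\cap\Omega)^3$.
\end{assumption}

The problem is to recover information on $D$ and $\lambda$ from the values of $E$ on $B\times\,]0,T[$.
Let $V_e^0\in L^2(\R^3)^3$, with $\nabla\times V_e^0\in L^2(\R^3)^3$, be the unique weak solution of
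\begin{equation}\label{free}
\frac1{\mu\epsilon}\nabla\times\nabla\times V_e^0+\tau^2V_e^0=\frac\tau\epsilon\tilde f(\tau)\chi_Ba
\quad\text{in }\R^3 .
\end{equation}
The data determine the \emph{indicator function}
\begin{equation}\label{indicator}
\tilde I_J(\tau,T)=-\frac\tau\epsilon\tilde f(\tau)\int_Ba\cdot(W_e-V_e^0)\,dx .
\end{equation}
The time profile of the source is required to satisfy
\begin{equation}\label{source}
\liminf_{\tau\to\infty}\tau^\gamma|\tilde f(\tau)|>0\quad\text{for some }\gamma\in\R .
\end{equation}
Using two directions $a$, Ikehata \cite{I2} recovered $\dist(D,B)$ from the exponential rate of the
indicator function, provided that $\lambda-\lambda_0$ is everywhere positive or everywhere negative.
The values of $\lambda$ appear only in the leading coefficient.

To describe this coefficient, write
\[
d=\min_{y\in\partial D}|y-p|,\qquad \Lambda=\{q\in\partial D\mid |q-p|=d\},
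\]
so that $\dist(D,B)=d-\eta$. At $q\in\Lambda$ we have $\nu_q=(p-q)/d$. Let $S_q(\partial D)$ and
$S_q(\partial B_d(p))$ be the shape operators at $q$ of $\partial D$ and of the sphere $|x-p|=d$.
The signs are such that $S_q(\partial D)$ is minus the differential of $\nu$ and $S_q(\partial B_d(p))=d^{-1}I$.
As in \cite{I3}, the difference
\[
M_q=S_q(\partial B_d(p))-S_q(\partial D)
\]
is then the Hessian at $q$ of the function $|y-p|$ on $\partial D$.

\begin{theorem}\label{main}
Let Assumptions 1 and 2 and \eqref{source} hold, and let $T>2\sqrt{\mu\epsilon}\,\dist(D,B)$.
Suppose that $\Lambda$ is finite and that $\det M_q>0$ for every $q\in\Lambda$. Then
\begin{equation}\label{formula}
\begin{split}
&\lim_{\tau\to\infty}\tau^2e^{2\tau\sqrt{\mu\epsilon}\,\dist(D,B)}\,\frac{\tilde I_J(\tau,T)}{\tilde f(\tau)^2}\\
&\qquad=\frac\pi2\Bigl(\frac\eta d\Bigr)^2\frac{\lambda_0^2}{\epsilon^4}
\sum_{q\in\Lambda}\frac1{\sqrt{\det M_q}}\,
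\frac{\lambda(q)-\lambda_0}{\lambda(q)+\lambda_0}\,|\nu_q\times a|^2 .
\end{split}
\end{equation}
\end{theorem}

This contains Theorem 1.2 of \cite{I3}. There it is assumed in addition that $\partial D$ is $C^4$,
that $\lambda-\lambda_0$ has one strict sign, and that $\nu_q\times a\ne0$ for some $q\in\Lambda$.

Let us compare the proof with earlier work. In \cite{I3}, and in the account in the survey \cite{I5},
the indicator function is split into an explicit integral and the energy of the scattered field.
That field is approximated by a mirror image of the incident field, by means of a reflection principle
for the Maxwell system from \cite{I1}. The error is controlled by an argument going back to Lax and
Phillips \cite{LP}, with a cut-off depending on $\tau$ and bounds for the second derivatives of the incident
field in $D$. The scalar wave equation had been treated by reflection in \cite{I4}.
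For that equation, M.~and W.~Kawashita \cite{KK} later obtained the leading term by constructing an asymptotic
solution, for $C^4$ surfaces and a $C^2$ dissipation coefficient.

We share with \cite{I3} the plan of subtracting an approximate scattered field and estimating the difference
by an energy identity. The computation of the incident field follows \cite{I1}, and the Laplace
integral is the one in \cite{I3,I4}. The simplification lies in the choice of the approximate field.
We continue the boundary data along the normal lines with the factor $e^{-\tau\sqrt{\mu\epsilon}\,s}$,
where $s$ is the distance to $\partial D$. The boundary condition then holds exactly, and the terms of order
$\tau$ in the Maxwell system cancel identically. No reflection, eikonal equation or transport equation is needed.
Boundary layers of this kind are classical; see \cite{VL}, and \cite{HJN} for the Maxwell system in a good conductor.
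Finer approximations of the Maxwell boundary operator are available for smooth surfaces through
semiclassical parametrices \cite{V}. No result of these papers is used below.

The paper has two further sections. In Section 2 we write the indicator function as a surface integral of
the electric field and deduce Theorem \ref{main} from an estimate for the trace of that field, Theorem \ref{trace}.
This estimate is proved in Section 3.

\section{Proof of Theorem \ref{main}}

Put $\kappa=\tau\sqrt{\mu\epsilon}$ and $\sigma=\lambda/\lambda_0$. We take $\tau$ so large that $\kappa\ge1$
and $\tilde f(\tau)\ne0$. Constants $C$ do not depend on $\tau$.
For a pair of vector fields $U=(U_1,U_2)$ define
\[
\cL U=(\kappa U_1-\nabla\times U_2,\ \kappa U_2+\nabla\times U_1),\qquad
\cB U=\sigma U_{1,\tg}-\nu\times U_2\quad\text{on }\partial D .
\]
Note that $\cB U$ is tangential. Let $\mathcal X$ be the space of pairs with $U_j,\nabla\times U_j\in L^2(\Omega)^3$
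that are of class $H^1$ near $\partial D$. For $U,U'\in\mathcal X$ we have
\[
(\cL U)_1\cdot U_1'+U_2\cdot(\cL U')_2=\kappa\,U\cdot U'+\nabla\cdot(U_1'\times U_2),
\]
and the last term has the integral $\int_{\partial D}(\nu\times U_2)\cdot U_1'\,dS$ over $\Omega$.
(Split $U_1'$ by a cut-off. Near $\partial D$ the divergence theorem for $H^1$ fields applies. The other part is
a limit of $C_0^\infty(\Omega)$ fields in the norm of $H(\mathrm{curl})$ and contributes nothing.)
This gives Green's formula
\begin{equation}\label{green}
\begin{split}
&\int_\Omega\{(\cL U)_1\cdot U_1'+U_2\cdot(\cL U')_2\}\,dx+\int_{\partial D}\cB U\cdot U_1'\,dS\\
&\qquad=\kappa\int_\Omega U\cdot U'\,dx+\int_{\partial D}\sigma\,U_{1,\tg}\cdot U'_{1,\tg}\,dS .
\end{split}
\end{equation}
On $\R^3$ the same computation has no boundary terms, and with $U'=U$ it gives
\begin{equation}\label{whole}
\kappa\|U\|_{L^2(\R^3)}\le\|\cL U\|_{L^2(\R^3)} .
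\end{equation}

By \eqref{maxwell}, the curls of $E$ and $H$ are continuous in $t$ with values in $L^2(\Omega)^3$.
So curls and tangential traces commute with integration in $t$.
Multiply \eqref{maxwell} by $e^{-\tau t}$ and integrate over $[0,T]$. The pair
$W=(\lambda_0W_e,W_m)/\tilde f(\tau)$ lies in $\mathcal X$ by Assumption 2, and it satisfies
\begin{equation}\label{W}
\cL W=(\chi_Ba,0)+F,\qquad \cB W=0,\qquad
F=-\frac{e^{-\tau T}}{\tilde f(\tau)}\bigl(\epsilon E(T),\sqrt{\mu\epsilon}\,H(T)\bigr).
\end{equation}

Next we compute the incident field. Write
\[
r=|x-p|,\qquad \omega=\frac{x-p}r,\qquad v=\frac{e^{-\kappa r}}r .
\]
Let $u\in H^2(\R^3)$ solve $(\kappa^2-\Delta)u=\chi_B$, and set
\[
V=\bigl(\kappa ua-\kappa^{-1}\nabla(a\cdot\nabla u),\ -\nabla\times(ua)\bigr).
\]
Since $\nabla\times\nabla\times(ua)=\nabla(a\cdot\nabla u)-(\Delta u)a$, we have
\begin{equation}\label{V}
\cL V=(\chi_Ba,0)\quad\text{in }\R^3 .
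\end{equation}
Eliminating $V_2$ and comparing with \eqref{free}, we find $V_e^0=\tilde f(\tau)V_1/\lambda_0$.
Also $V\in\mathcal X$, because $u$ is smooth off $\partial B$, and $\|V\|_{L^2(\R^3)}\le C$ by \eqref{whole}.

The function $u$ is radial and $C^1$. Outside $B$ it solves the homogeneous equation and is square integrable, so it
equals $\kappa^{-1}Kv$ there, with a constant $K=K(\kappa)$.
The function $w=ru$ satisfies $w(0)=0$ and $\kappa^2w-w''=r$ for $0<r<\eta$. Multiplying by $\sinh\kappa r$ and
integrating, we get
\[
K=\bigl[\kappa w\cosh\kappa r-w'\sinh\kappa r\bigr]_0^\eta=\int_0^\eta r\sinh\kappa r\,dr
\sim\frac{\eta e^{\kappa\eta}}{2\kappa}\qquad(\kappa\to\infty).
\]
As $\nabla v=-(\kappa+r^{-1})v\omega$, the definition of $V$ yields
\begin{equation}\label{profile}
V=Kv\bigl(A+O(\kappa^{-1})\bigr)\quad\text{on }\partial D,\qquad
A=\bigl(a-(a\cdot\omega)\omega,\ \omega\times a\bigr).
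\end{equation}
The remainder is a polynomial in $\kappa^{-1}$ without constant term, whose coefficients are smooth for $x\neq p$.
Hence it is $O(\kappa^{-1})$ in $C^1(\partial D)$.

From now on
\[
R=W-V,\qquad h=\cB V\in C^1(\partial D)^3 .
\]
By \eqref{W} and \eqref{V}, the scattered field $R$ satisfies $\cL R=F$ and $\cB R=-h$.

\begin{lemma}\label{rep}
We have
\[
\frac{\epsilon^2}{\kappa}\frac{\tilde I_J(\tau,T)}{\tilde f(\tau)^2}
=\int_{\partial D}h\cdot(V_1+R_1)\,dS+\int_\Omega(V_2\cdot F_2-V_1\cdot F_1)\,dx .
\]
\end{lemma}

\begin{proof}
By \eqref{indicator} and $\tau/(\epsilon\lambda_0)=\kappa/\epsilon^2$, the left side is $-\int_Ba\cdot R_1\,dx$.
The right side of \eqref{green} is symmetric in $U$ and $U'$. Therefore the choices $(V,R)$ and $(R,V)$ give
\[
\int_Ba\cdot R_1\,dx+\int_\Omega V_2\cdot F_2\,dx+\int_{\partial D}h\cdot R_1\,dS
=\int_\Omega F_1\cdot V_1\,dx-\int_{\partial D}h\cdot V_1\,dS .\qedhere
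\]
\end{proof}

Since $h$ is tangential, the only unknown in the surface integral is $R_{1,\tg}$. The next theorem finds it
from the boundary condition alone, when the data vary slowly on the scale $\kappa^{-1}$.

\begin{theorem}\label{trace}
There is a constant $C$, depending only on $D$ and $\sigma$, such that for all $\kappa\ge1$ and all
$U\in\mathcal X$ with $\cB U\in C^1(\partial D)^3$,
\[
\Bigl\|U_{1,\tg}-\frac{\cB U}{1+\sigma}\Bigr\|_{L^2(\partial D)}
\le C\bigl(\kappa^{-1}\|\cB U\|_{H^1(\partial D)}+\kappa^{-1/2}\|\cL U\|_{L^2(\Omega)}\bigr).
\]
\end{theorem}

We prove this in Section 3. The remaining tool is the Laplace method, which we state in terms of the scale
\[
m=\kappa^{-3/2}e^{-\kappa\dist(D,B)} .
\]

\begin{lemma}\label{laplace}
For every $b\in C(\partial D)$,
\[
\lim_{\kappa\to\infty}\frac{K^2}{m^2}\int_{\partial D}b\,v^2\,dS
=\frac\pi4\Bigl(\frac\eta d\Bigr)^2\sum_{q\in\Lambda}\frac{b(q)}{\sqrt{\det M_q}} .
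\]
\end{lemma}

\begin{proof}
We have $K^2/m^2\sim\frac14\eta^2\kappa e^{2\kappa d}$. Outside any neighbourhood of $\Lambda$, $r-d$ has a positive
lower bound on $\partial D$, so that part of the surface contributes nothing to the limit.
Near $q\in\Lambda$ choose Cartesian coordinates with $q=0$ and $p=(0,0,d)$. Then $\partial D$ is a $C^2$ graph
$x_3=\phi(\xi)$, $\xi\in\R^2$, with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\nabla^2\phi(0)=S_q(\partial D)$. On the graph,
\[
r=\sqrt{|\xi|^2+(d-\phi(\xi))^2}=d+\tfrac12\,\xi\cdot M_q\xi+o(|\xi|^2).
\]
Since $q$ is a minimum point and $\det M_q>0$, the matrix $M_q$ is positive definite. Thus $r-d\ge c|\xi|^2$ for
small $\xi$, with $c>0$. Substitute $\xi=\kappa^{-1/2}z$. By dominated convergence, the contribution of this neighbourhood to
$\kappa e^{2\kappa d}\int b\,v^2\,dS$ tends to
\[
\frac{b(q)}{d^2}\int_{\R^2}e^{-z\cdot M_qz}\,dz=\frac{\pi\,b(q)}{d^2\sqrt{\det M_q}} .\qedhere
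\]
\end{proof}

We can now prove \eqref{formula}. By \eqref{source} and $T>2\sqrt{\mu\epsilon}\,\dist(D,B)$,
\begin{equation}\label{F}
\|F\|_{L^2(\Omega)}=O(\tau^\gamma e^{-\tau T})=o(m^2).
\end{equation}
The tangential gradient of $v$ has length $(\kappa+r^{-1})|\nu\times\omega|\,v$. As $\sigma$ and $\nu$ are $C^1$,
\eqref{profile} gives
\[
|h|\le CKv,\qquad |\nabla_{\partial D}h|\le C(1+\kappa|\nu\times\omega|)Kv .
\]
On $\Lambda$ we have $\omega=-\nu$, so $\nu\times\omega=0$ there. Lemma \ref{laplace} with $b=1$ and with
$b=|\nu\times\omega|^2$ therefore shows that
\begin{equation}\label{h}
\|h\|_{L^2(\partial D)}=O(m),\qquad \|h\|_{H^1(\partial D)}=o(\kappa m).
\end{equation}
Apply Theorem \ref{trace} to $U=R$. By \eqref{F} and \eqref{h},
\[
\Bigl\|R_{1,\tg}+\frac h{1+\sigma}\Bigr\|_{L^2(\partial D)}=o(m).
\]
We insert this in Lemma \ref{rep}, where the volume integral is $o(m^2)$ by \eqref{F}. Using \eqref{h} and then
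\eqref{profile}, we obtain
\begin{equation}\label{reduced}
\begin{split}
\frac{\epsilon^2}{\kappa}\frac{\tilde I_J(\tau,T)}{\tilde f(\tau)^2}
&=\int_{\partial D}h\cdot\Bigl(V_1-\frac h{1+\sigma}\Bigr)dS+o(m^2)\\
&=K^2\int_{\partial D}b\,v^2\,dS+o(m^2),\qquad b=\cB A\cdot\Bigl(A_1-\frac{\cB A}{1+\sigma}\Bigr).
\end{split}
\end{equation}
At a point of $\Lambda$ we have $A=(a_\tg,-\nu\times a)$, and hence $\cB A=(\sigma-1)a_\tg$. So, on $\Lambda$,
\[
b=(\sigma-1)\Bigl(1-\frac{\sigma-1}{\sigma+1}\Bigr)|a_\tg|^2
=2\,\frac{\lambda-\lambda_0}{\lambda+\lambda_0}\,|\nu\times a|^2 .
\]
Finally, multiply \eqref{reduced} by
\[
\frac{\kappa}{\epsilon^2}\,\tau^2e^{2\kappa\dist(D,B)}=\frac1{\mu\epsilon^3m^2}=\frac{\lambda_0^2}{\epsilon^4m^2}
\]
and apply Lemma \ref{laplace}. The result is \eqref{formula}. \qed

\begin{remark}
Formula \eqref{formula} also holds if $V_e^0$ in \eqref{indicator} is replaced by $\int_0^Te^{-\tau t}E_0\,dt$,
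where $(E_0,H_0)$ is the wave produced by $J$ in the absence of the obstacle; compare \cite[Corollary 1.3]{I3}.
Indeed, form $V'$ from $(E_0,H_0)$ as $W$ was formed from $(E,H)$. As in \eqref{W} and \eqref{F},
$\|\cL(V'-V)\|_{L^2(\R^3)}=o(m^2)$. By \eqref{whole}, the left side of \eqref{reduced} changes only by $o(m^2)$.
\end{remark}

\section{Proof of Theorem \ref{trace}}

Put $g=\cB U/(1+\sigma)$. This is a tangential $C^1$ field, and
$\|g\|_{H^1(\partial D)}\le C\|\cB U\|_{H^1(\partial D)}$.

Since $\partial D$ is compact and $C^2$, there is a $\delta>0$ such that $(y,s)\mapsto x=y+s\nu_y$ is a $C^1$
diffeomorphism of $\partial D\times[0,\delta]$ onto the set of points of $\overline\Omega$ within distance $\delta$ of
$\partial D$. In these coordinates $s$ is the distance to $\partial D$, $\nabla s=\nu_y$ and $dx\le C\,dS_y\,ds$
(see \cite[Section 14.6]{GT}). Fix a smooth function $\zeta$ with $\zeta(0)=1$ and $\zeta(s)=0$ for $s\ge\delta/2$.
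Define
\[
G(x)=\zeta(s)\bigl(g(y),\ \nu_y\times g(y)\bigr),\qquad Z=e^{-\kappa s}G,
\]
and extend both by zero to the rest of $\Omega$. Then $Z$ is $C^1$ on $\overline\Omega$ with compact support, so $Z\in\mathcal X$.

Because $g$ is tangential, $\nu_y\times G_1=G_2$ and $\nu_y\times G_2=-G_1$. On $\partial D$ this gives
\[
\cB Z=(\sigma+1)g=\cB U .
\]
In $\Omega$ we have $\nabla\times Z_j=e^{-\kappa s}(\nabla\times G_j-\kappa\,\nu_y\times G_j)$. By the same two
relations, the terms with the factor $\kappa$ cancel in $\cL Z$, and
\[
\cL Z=e^{-\kappa s}(-\nabla\times G_2,\ \nabla\times G_1).
\]
Hence $|\cL Z|\le Ce^{-\kappa s}(|g(y)|+|\nabla_{\partial D}g(y)|)$. Integration in $s$ and $y$ yields
\begin{equation}\label{residual}
\|\cL Z\|_{L^2(\Omega)}\le C\kappa^{-1/2}\|g\|_{H^1(\partial D)} .
\end{equation}

The difference $Y=U-Z$ satisfies $\cB Y=0$. Formula \eqref{green}, with both pairs equal to $Y$, gives
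\[
\int_{\partial D}\sigma|Y_{1,\tg}|^2\,dS=\int_\Omega\bigl(\cL Y\cdot Y-\kappa|Y|^2\bigr)dx
\le\frac1{4\kappa}\|\cL Y\|_{L^2(\Omega)}^2 .
\]
Here $Y_{1,\tg}=U_{1,\tg}-g$ and $\cL Y=\cL U-\cL Z$. Since $\sigma$ has a positive minimum on $\partial D$,
the theorem follows from \eqref{residual}. \qed

\end{document}
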